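# Wilf-equivalence and equidistribution of permutation patterns are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether two mesh patterns are equidistributed, or whether they are Wilf-equivalent. This holds even for two patterns that differ only in the shading of one $2\times2$ block. Consequently, the number of distribution classes and the number of Wilf classes of mesh patterns of length $k$ are uncomputable functions of $k$. We also prove the conjecture of Garrabrant and Pak that Wilf-equivalence of finite sets of classical patterns is undecidable. It is undecidable already for two single patterns inside one fixed finitely based class, and so is equality of the exponential growth rates.

## 1. Introduction

We regard a permutation as a finite set of points in the plane, no two sharing a coordinate, up to order isomorphism. A *mesh pattern* [3] is a permutation $\tau$ of length $k$ together with a set of shaded boxes, chosen among the $(k+1)^2$ boxes cut out by the horizontal and vertical lines through its points. An *occurrence* in $\pi$ is a copy of $\tau$ for which the regions corresponding to shaded boxes contain no point of $\pi$. A *classical* pattern has no shading.

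Write $p(\pi)$ for the number of occurrences of $p$ in $\pi$, and $a_n(p)$ for the number of $\pi\in S_n$ with $p(\pi)=0$. Patterns $p,q$ are *equidistributed* if $p(\pi)$ and $q(\pi)$ have the same distribution on every $S_n$. They are *Wilf-equivalent* if $a_n(p)=a_n(q)$ for all $n$.

For a set $B$ of classical patterns, $\mathrm{Av}_n(B)$ is the set of permutations of length $n$ avoiding all of them. The class $\mathrm{Av}(B)=\bigcup_n \mathrm{Av}_n(B)$ is *finitely based* if $B$ is finite. Two sets $B,B'$ are Wilf-equivalent if $|\mathrm{Av}_n(B)|=|\mathrm{Av}_n(B')|$ for all $n$.

### Previous results

Wilf asked in the 1980s for a classification of patterns by their avoidance sequences; see [15]. For mesh patterns of length 2, Hilmarsson et al. [9] began the classification by avoidance. Kitaev and Zhang [10] began the classification by distribution and proposed completing it. After work of Han and Zeng [8], Su, Kitaev and Zhang [14], and Fang et al. [6], both classifications were completed by Zhang and Zhao [17]. There are 105 distribution classes and 46 Wilf classes of length 2.

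The general question is whether such a classification can be carried out for all lengths. For classical patterns, Vatter asked whether Wilf-equivalence is decidable (see [7, §1]). The strongest result we know is due to Garrabrant and Pak [7, Theorem 1.3]: given finite sets $B,B'$, it is undecidable whether
$$|\mathrm{Av}_n(B)|\equiv|\mathrm{Av}_n(B')| \pmod 2\quad\text{for all } n.$$
Their construction cancels unwanted permutations in pairs, so it controls only parity. They conjectured that Wilf-equivalence of finite sets is itself undecidable [7, Conjecture 8.4]. We know of no earlier undecidability result for equivalence of single mesh patterns.

### New results

Throughout, $M$ is a Turing machine started on empty input.

**Theorem A.** *There is an algorithm that constructs from $M$ two mesh patterns $p,q$ with the following properties. They have the same underlying permutation, their shadings differ only in one $2\times 2$ block of boxes, and:*

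1. *if $M$ does not halt, then $p$ and $q$ are equidistributed;*
2. *if $M$ halts, then $a_n(p)>a_n(q)$ for all sufficiently large $n$.*

**Theorem B.** *There are a fixed finite set $B$ of classical patterns and an algorithm that constructs from $M$ two permutations $\sigma_0,\sigma_1$ of equal length such that:*

1. *if $M$ does not halt, then $B\cup\{\sigma_0\}$ and $B\cup\{\sigma_1\}$ are Wilf-equivalent;*
2. *if $M$ halts, then both limits below exist and*
$$\lim_{n\to\infty}|\mathrm{Av}_n(B\cup\{\sigma_0\})|^{1/n}<\lim_{n\to\infty}|\mathrm{Av}_n(B\cup\{\sigma_1\})|^{1/n}.$$

Theorem B proves the Garrabrant–Pak conjecture and strengthens it in two ways. Only one pattern on each side varies, which is the setting of Wilf-equivalence relative to a class studied in [2]. Also, equality of growth rates is undecidable.

**Corollary C.**

1. *Equidistribution of mesh patterns, Wilf-equivalence of mesh patterns, and Wilf-equivalence of finite sets of classical patterns are all $\Pi^0_1$-complete.*
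2. *Neither the number of distribution classes nor the number of Wilf classes of mesh patterns of length $k$ is a computable function of $k$.*
3. *There is no computable function $N(k)$ such that two mesh patterns of length $k$ with equal distributions on $S_n$ for all $n\le N(k)$ must be Wilf-equivalent.*
4. *If ZFC is consistent, there are two equidistributed mesh patterns whose Wilf-equivalence is not provable in ZFC.*

*Proof.* (1) Each property says that a decidable condition holds for all $n$, and the theorems reduce non-halting to it.

(2) Suppose the number of classes is known. Partition the finitely many patterns of length $k$ according to their data on $S_1,\dots,S_n$, and increase $n$ until the number of parts reaches the known number. This partition is then the true classification, so equivalence would be decidable.

(3) Given such a function, checking $n\le N(k)$ would distinguish the two cases of Theorem A.

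(4) A false Wilf-equivalence is refuted by a finite computation, so a consistent ZFC proves none. If ZFC proved Wilf-equivalence for every equidistributed pair, then a search through proofs would enumerate the non-halting machines. ∎

### The method

Almost no permutations encode a computation, yet we must compare the numbers of all of them exactly. We group permutations into families. Each family has a graph, and its members make a binary choice at each vertex. The two sides of the comparison impose the same constraints, except for a twist. The twist can be removed by flipping choices, unless the graph contains an entire halting computation. When it cannot be removed, it always decreases the count, so different families cannot cancel.

The twist is in the spirit of the Cai–Fürer–Immerman construction [4]. For mesh patterns, the inequality comes from van der Waerden's expansion of the Ising model [16]. For classical patterns, we borrow from Garrabrant and Pak [7] the use of simple permutations as interchangeable letters.

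Sections 2 and 3 prove Theorem A. Sections 4 and 5 prove Theorem B and can be read independently.

## 2. From many mesh patterns to one

### 2.1 Frames

Let $\ell$ be the leftmost point and $b$ the lowest point of a nonempty permutation. The horizontal line through $\ell$ and the vertical line through $b$ divide the other points into four quadrants. We name these points as follows.

| | left of $b$ | right of $b$ |
|---|---|---|
| **above $\ell$** | row marks (NW) | free points (NE) |
| **below $\ell$** | tally points (SW) | column marks (SE) |

The *frame* consists of all non-free points, including $\ell$ and $b$. The vertical lines through the column marks and the horizontal lines through the row marks cut the NE quadrant into *columns*, *rows* and *cells*. Adding arbitrary points to the NE quadrant does not change the frame.

Fix a frame and a number $m_C$ of points in each cell $C$. A permutation with these data is determined by the following independent choices:

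- for each cell $C$, its *content* $\pi|_C$, a permutation of length $m_C$;
- for each column, the word listing, from left to right, the rows containing its points;
- for each row, the word listing, from bottom to top, the columns containing its points.

If $c_i$ and $r_j$ are the column and row totals, the number of such permutations is therefore
$$\prod_C m_C!\cdot\frac{\prod_i c_i!}{\prod_C m_C!}\cdot\frac{\prod_j r_j!}{\prod_C m_C!}=\frac{\prod_i c_i!\,\prod_j r_j!}{\prod_C m_C!}.\tag{1}$$
The *shape* of a permutation consists of its frame, its cell sizes and these words. Among permutations of a given shape, the contents are independent and uniformly distributed.

A mesh pattern is *anchored* if its points $\ell,b$ are distinct, and all boxes left of $\ell$ and all boxes below $b$ are shaded. An occurrence of an anchored pattern sends $\ell,b$ to the leftmost and lowest points of the host permutation. Hence it respects the four quadrants.

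### 2.2 The packing lemma

For mesh patterns $P_1,\dots,P_r$ and $I\subseteq[r]$, let $a_n(P_I)$ count the permutations of length $n$ avoiding every $P_i$ with $i\in I$.

**Lemma 1.** *Let $P_i,Q_i$ be mesh patterns with the same nonempty underlying permutation $\tau_i$, for $i\in[r]$. One can construct mesh patterns $p,q$ with the following properties.*

1. *If a length-preserving bijection $\varphi$ of all permutations satisfies $P_i(\pi)=Q_i(\varphi(\pi))$ for all $i$ and $\pi$, then $p$ and $q$ are equidistributed.*
2. *Suppose $a_n(P_I)\ge a_n(Q_I)$ for all $n$ and $I$, and $a_{n_0}(P_{[r]})>a_{n_0}(Q_{[r]})$ for some $n_0$. Then $a_n(p)>a_n(q)$ for all large $n$.*

*The pattern $p$ contains one designated copy of each $P_i$, and $q$ is obtained by reshading that copy as $Q_i$.*

*Proof.* Take a frame with no tally points, an increasing sequence of column marks $u_0,\dots,u_r$, and an increasing sequence of row marks $v_1,\dots,v_{2r}$. Put $\tau_i$ in the cell bounded by $u_{i-1},u_i$ and $v_{2i-1},v_{2i}$. No other free points share its row or column, so this cell consists of exactly $(|\tau_i|+1)^2$ mesh boxes.

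Define $p$ by shading:

- the anchoring boxes;
- the SE boxes lying horizontally between $u_0$ and $u_r$;
- the NW boxes lying vertically between $v_{2i-1}$ and $v_{2i}$, for each $i$;
- within the cell of $\tau_i$, the boxes shaded in $P_i$.

Define $q$ in the same way using the $Q_i$.

In an arbitrary frame, call a sequence of cells $(C_1,\dots,C_r)$ *admissible* if the cells and their bounding marks are arranged as above. In particular, the cells occupy $r$ consecutive columns, each bounded by two marks. Admissibility depends only on the frame, and
$$p(\pi)=\sum_{(C_1,\dots,C_r)\ \mathrm{admissible}}\ \prod_{i=1}^r P_i(\pi|_{C_i}).\tag{2}$$
The same formula holds for $q$ and the $Q_i$. For (1), keep the shape and apply $\varphi$ to the content of every cell.

For (2), fix a shape and choose the contents at random. Put
$$X_C=\{i:P_i(\pi|_C)>0\},\qquad Y_C=\{i:Q_i(\pi|_C)>0\}.$$
Given sets $Z_C\subseteq[r]$, let $\mathcal E$ be the event that no admissible sequence has $i\in Z_{C_i}$ for all $i$. By (2), $\mathcal E$ is avoidance of $p$ when $Z=X$, and avoidance of $q$ when $Z=Y$.

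Switch from $Z_C=X_C$ to $Z_C=Y_C$ one cell at a time. An admissible sequence uses $C$ at most once. So, conditional on the other cells, $\mathcal E$ is either impossible or equivalent to $Z_C\cap I=\varnothing$ for some $I$. By hypothesis, no switch increases $\Pr(\mathcal E)$. Thus every shape has at least as many avoiders of $p$ as of $q$.

It remains to find shapes with strict inequality. Use $2r$ increasing column marks, and number the columns between them $-(r-1),\dots,r-1$. Give column $0$ a single nonempty cell $C$, of size $n_0$. Give every other numbered column $r$ nonempty cells, of sizes $|\tau_1|,\dots,|\tau_r|$. Give each nonempty cell its own row and its own two row marks, with cells in later columns lying higher. Make the row marks increasing, and leave all other cells empty.

Switch $C$ first. With positive probability, the nonempty cells of every other numbered column have contents $\tau_1,\dots,\tau_r$. Condition on this, and note that $\tau_j$ contains $P_j$.

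Every admissible sequence meets column $0$, so $\mathcal E$ holds if $Z_C=\varnothing$. If instead $i\in Z_C$, take $C_i=C$, and for $j\ne i$ take $C_j$ to be the cell assigned $\tau_j$ in column $j-i$. This sequence is admissible, so $\mathcal E$ fails. Hence $I=[r]$ under this conditioning, and the switch strictly decreases $\Pr(\mathcal E)$.

Adding tally points affects none of this and gives such a shape in every larger length. ∎

## 3. Proof of Theorem A

We construct patterns $P_i,Q_i$ to which Lemma 1 applies.

### 3.1 Counter machines

A deterministic two-counter machine has finitely many states, numbered $0,1,2,\dots$. A *configuration* is a triple of nonnegative integers: a state and two counters. A step depends only on the state and on which counters are zero. It selects a new state and changes each counter by at most one.

By Minsky's theorem [12, Ch. 14], we can construct from $M$ such a machine that halts from zero counters if and only if $M$ halts. Add an initial idle step, clear the counters before halting, and make the halting state stationary. With $\mathbf s=(0,0,0)$ and $\mathbf h=(1,0,0)$, the step map $f$ then satisfies
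$$f(\mathbf h)=\mathbf h,\qquad f(\mathbf s)\ne\mathbf h,\qquad M\text{ halts}\iff f^t(\mathbf s)=\mathbf h\text{ for some }t.\tag{3}$$

### 3.2 The graph of a frame

The *value* of a column mark is the number of tally points below it. The value of a row mark is the number of tally points to its left.

A *column port* consists of four consecutive column marks $u_0,u_1,u_2,u_3$, listed from left to right, with $u_1$ higher than both $u_0$ and $u_2$. Its *label* is the triple of values of $u_0,u_2,u_3$. Its *strips*, numbered $0$ and $1$, are the column between $u_0,u_1$ and the column between $u_1,u_2$. *Row ports* are defined by exchanging the two coordinates.

Two adjacent marks cannot both be peaks, so distinct ports have no strip in common. A column port $U$ and a row port $V$ meet in a $2\times2$ block of cells, and distinct pairs give disjoint blocks. The cells $(0,0),(1,1)$ form the *diagonal* of the block. The other two form its *antidiagonal*.

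A tally point $d$ is a *pivot* if the tally points to its left are exactly those below it. A column mark $u$ and a row mark $v$ are *comparable* if, for some pivot $d$, no tally point lies strictly between $u$ and $d$ in height, and none lies strictly between $v$ and $d$ in horizontal position. In that case
$$\operatorname{val}(v)-\operatorname{val}(u)=\mathbf 1[v\text{ is right of }d]-\mathbf 1[u\text{ is above }d].\tag{4}$$
Conversely, suppose the tally points are increasing, their number exceeds both values, and the values differ by at most one. If the smaller value is $k$, then the $(k+1)$st tally point shows that $u,v$ are comparable.

Join a column port and a row port by an *ordinary edge* if $f$ maps one of their labels to the other and, for each counter, the two marks recording that counter are comparable.

A *template* is an anchored mesh pattern with no free points, no NE shading, and exactly four column marks and four row marks, which form two ports in every occurrence. The occurrences of a template depend only on the frame of the host.

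**Lemma 2.** *One can construct templates $T_1,\dots,T_{r-1}$ such that, in every frame, $UV$ is an ordinary edge if and only if some $T_i$ has an occurrence with ports $U,V$.*

*Proof.* Split into finitely many cases according to the direction of the step, the source state, and which source counters are zero. Each case fixes the target state and the two counter increments. It is then expressed by conditions of the following kinds and their transposes.

- Four column marks form a port. This prescribes order relations and says that there is no other column mark between them.
- A column mark has a prescribed value $k$. This says that there are $k$ tally points below it, and no others.
- A column mark has positive value. This says that there is a tally point below it.
- Two marks are comparable and have a prescribed difference of values. By (4), this says that there is a tally point $d$ in a suitable position relative to them, such that four regions contain no tally point. These are the regions northwest and southeast of $d$, and the two bands in the definition of comparability.

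Each condition asks for boundedly many witnesses. It also forbids further points in regions outside the NE quadrant, bounded by lines through the marks, the witnesses, $\ell$ and $b$.

List all order types of $\ell$, $b$, the eight marks and the witnesses, allowing witnesses to coincide. Discard those in which the listed points themselves violate a condition. In each remaining order type, shade the forbidden regions and the anchoring boxes. ∎

Apply the same construction to the condition "$U$ has label $\mathbf s$ and $V$ has label $\mathbf h$", which needs exactly one tally witness. Let $T_r$ be any one of the resulting templates. Call $UV$ a *special edge* if $T_r$ has an occurrence with ports $U,V$. By (3), no edge is both ordinary and special.

For $1\le i\le r$, let $P_i$ be $T_i$ with the diagonal of the block of its two ports shaded. Let $Q_i=P_i$ for $i<r$, and let $Q_r$ be $T_r$ with the antidiagonal shaded.

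If $t_i(U,V)$ counts the occurrences of $T_i$ with ports $U,V$, then
$$P_i(\pi)=\sum_{U,V}t_i(U,V)\,\mathbf 1[\text{the diagonal of the block }UV\text{ is empty}].\tag{5}$$
The same formula holds for $Q_r$ with the antidiagonal.

### 3.3 If $M$ does not halt

Call a port *terminating* if its label is a configuration from which the machine reaches $\mathbf h$. The machine is deterministic and $\mathbf h$ is fixed, so an ordinary edge has either zero or two terminating ends. Since $M$ does not halt, a special edge has exactly one.

Define $\varphi(\pi)$ by exchanging the free points of the two strips of every terminating port, keeping the order within each strip. The frame is unchanged, so $\varphi$ is a length-preserving involution.

Exchanging strips at both ends of an edge, or at neither, maps the diagonal of its block to itself. Exchanging at exactly one end maps the diagonal to the antidiagonal. By (5), $P_i(\pi)=Q_i(\varphi(\pi))$ for every $i$. Lemma 1(1) now gives Theorem A(1).

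### 3.4 If $M$ halts

Fix a frame and a set $I\subseteq[r]$. Let $E$ be the set of edges $UV$ with $t_i(U,V)>0$ for some $i\in I$. Let $F_P(x)$ count the permutations with this frame that avoid all $P_i$ with $i\in I$, where $x$ marks free points. Define $F_Q(x)$ likewise.

**Lemma 3.** *The series $F_P-F_Q$ has nonnegative coefficients. It is nonzero if $E$ contains a cycle with exactly one special edge.*

*Proof.* Assign to each row and each column an independent exponential random width of mean one. The area $|C|$ of a cell is the product of its two widths. The $k$th moment of a width is $k!$, so (1) equals
$$\mathbb E\prod_C \frac{|C|^{m_C}}{m_C!}.$$

For $e\in E$, let $D_e$ and $D'_e$ be the areas of the diagonal and antidiagonal of its block. Let $W$ be the total area outside all these blocks. By (5), avoiding the $P_i$ with $i\in I$ means that the diagonal of every edge in $E$ contains a point. Summing over the permitted cell sizes gives
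$$F_P(x)=\mathbb E\Big[\exp(xW)\prod_{e\in E}\big(\exp(xD_e)-1\big)\exp(xD'_e)\Big].\tag{6}$$
Expectations are taken coefficientwise. The formula for $F_Q$ is obtained by interchanging $D_e$ and $D'_e$ on special edges.

Condition on the unordered pair of strip widths at each port, and on all other widths. Almost surely, the two widths at a port are distinct. What remains random is an independent uniform sign $s_U$ at each port, equal to $+1$ when strip $0$ is wider. The area $W$ and the sums $D_e+D'_e$ do not depend on these signs.

If the strips of $e=UV$ have widths $\lambda_0,\lambda_1$ and $\mu_0,\mu_1$, then $D_e-D'_e=(\lambda_0-\lambda_1)(\mu_0-\mu_1)$. Hence
$$D_e=g_e+h_es_Us_V,\qquad D'_e=g_e-h_es_Us_V,$$
where $0<h_e<g_e$ are fixed by the conditioning. The factor belonging to $e$ in (6) is therefore $\alpha_e+\beta_es_Us_V$, where
$$\alpha_e=\exp(xg_e)\big(\exp(xg_e)-\cosh(xh_e)\big),\qquad \beta_e=\exp(xg_e)\sinh(xh_e).$$
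Both are nonzero series with nonnegative coefficients. In $F_Q$, the factor of a special edge is instead $\alpha_e-\beta_es_Us_V$.

Expand the products and average over the signs. A set $H\subseteq E$ of edges supplying the $\beta$-terms survives exactly when every port has even degree in $H$. Thus
$$F_P-F_Q=2\,\mathbb E\Big[\exp(xW)\sum_H\ \prod_{e\in H}\beta_e\prod_{e\in E\setminus H}\alpha_e\Big],$$
where $H$ ranges over the subsets of $E$ with all degrees even and an odd number of special edges. Both assertions follow. ∎

Summing over frames gives $a_n(P_I)\ge a_n(Q_I)$ for all $n$ and $I$.

Since $M$ halts, (3) provides an odd $t\ge3$ with $f^t(\mathbf s)=\mathbf h$. Start with the underlying permutation of $T_r$, and call its column port $U_0$ and its row port $U_t$. Extend its single tally point to an increasing sequence whose length exceeds every entry of every configuration in the run. Place the new tally points above all column marks and to the right of all row marks.

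For $0<j<t$, append a port $U_j$ with label $f^j(\mathbf s)$. Use a column port at the right end when $j$ is even, and a row port at the top when $j$ is odd. The original occurrence of $T_r$ survives. Each $U_jU_{j+1}$ is an ordinary edge, by the remark following (4). So $U_0U_1\cdots U_tU_0$ is a cycle with exactly one special edge.

Lemma 3 gives $a_{n_0}(P_{[r]})>a_{n_0}(Q_{[r]})$ for some $n_0$, and Lemma 1(2) gives Theorem A(2). Finally, the two lists differ only in one $2\times2$ block of $P_r$ and $Q_r$, so the same is true of $p$ and $q$. This proves Theorem A. ∎

## 4. A coloured version of Theorem B

Classical patterns cannot require a region to be empty, so we need a different encoding. We first allow coloured points. An occurrence of a coloured pattern must preserve colours.

### 4.1 An undecidable problem about two orders

We use the following form of Post's correspondence problem.

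> There are a finite alphabet $\Sigma$, a fixed finite list of pairs $(u_i,v_i)$ of nonempty words, and an algorithm constructing from $M$ a nonempty word $w$, such that $M$ halts if and only if
> $$w\,u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}\tag{7}$$
> for some sequence of indices.

This is the standard reduction to the modified correspondence problem [13, §5.2], applied to a fixed universal machine. Only the initial pair depends on the input, and a halting computation gives a match that uses this pair only once. Cancelling the common first symbol of that pair gives (7).

We express (7) by reading one set of points in two orders, as in the twin-shuffle encoding of Engelfriet and Rozenberg [5]. Introduce the following finite set of *symbols*:

- two end symbols $\vdash$ and $\dashv$;
- *positive* symbols $a$ and $a'$ for each $a\in\Sigma$;
- a new positive symbol for each position of each $u_i$;
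- a new *negative* symbol for each position of each $v_i$.

Every positive or negative symbol represents a letter of $\Sigma$. Let $W_i$ list the symbols of $u_i$ followed by those of $v_i$. Let $R_x$ be the set of ordered pairs that occur adjacently in words of the form
$$\vdash\,a_1\cdots a_{j-1}\,a_j'\;W_{i_1}\cdots W_{i_k}\,\dashv\qquad(j,k\ge1).\tag{8}$$
Any word from $\vdash$ to $\dashv$ whose adjacent pairs lie in $R_x$ has the form (8). For $w=a_1\cdots a_j$, write $\widetilde w$ for the prefix $\vdash a_1\cdots a_{j-1}a_j'$.

Let $R_y$ consist of all pairs of the following four kinds: ($\vdash$, positive); (positive, negative) with both representing the same letter; (negative, positive); and (negative, $\dashv$).

A *solution for $w$* is a permutation whose points carry symbols, such that:

- the positive points are increasing, and so are the negative points;
- from left to right, the symbols begin with $\widetilde w$, end with $\dashv$, and have all adjacent pairs in $R_x$;
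- from bottom to top, they begin with $\vdash$, end with $\dashv$, and have all adjacent pairs in $R_y$.

**Lemma 4.** *A solution for $w$ exists if and only if $M$ halts.*

*Proof.* Read a solution from left to right. By (8), the positive and negative symbols spell the two sides of (7) for some indices. Monotonicity shows that they spell the same two words from bottom to top. The relation $R_y$ forces these words to be equal.

Conversely, given (7), arrange the points horizontally as in (8). Put $\vdash$ at height $0$, the $j$th positive point at height $2j-1$, the $j$th negative point at height $2j$, and $\dashv$ at the top. ∎

### 4.2 Diagrams and markings

Now give each point one of the following *types*: a symbol, one of four bracket types $x_0,x_1,y_0,y_1$, *pad*, or *blank*. Points carrying symbols are *main points*.

An *$x$-bracket* is an inversion whose two points both have type $x_0$ or both have type $x_1$. It *encloses* the main points lying between its two points in left-to-right order. A *$y$-bracket* is defined likewise, using $y_0,y_1$ and bottom-to-top order.

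A *diagram* is a permutation with types that satisfies the following conditions.

- **(D1)** The positive points are increasing, and so are the negative points.
- **(D2)** No main point is left of or below a $\vdash$ point. No main point is right of or above a $\dashv$ point.
- **(D3)** No point belongs to two brackets.
- **(D4)** A bracket encloses at most two main points. If an $x$-bracket encloses two, their symbols from left to right form a pair in $R_x$. The same holds for $y$-brackets, bottom-to-top order and $R_y$.

Two brackets are *linked* if they enclose a common main point, and either they have the same direction ($x$ or $y$) or that point carries $\dashv$. A *marking* of a diagram assigns a bit to every point of bracket type, subject to these conditions.

- **(M1)** The two points of a bracket have the same bit.
- **(M2)** Linked brackets have the same bit.
- **(M3)** A $y$-bracket enclosing $\vdash$ has bit $0$.

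The *colour* of a nonblank point is its type together with its bit, if it has one. A violation of any of the seven conditions is witnessed by at most five nonblank points, and persists when points are added. So marked diagrams are defined by avoiding a fixed finite set of coloured patterns without blanks. This set does not depend on $w$.

Given main points at horizontal positions $0,1,\dots,N$, define their *standard $x$-brackets* as follows. For $1\le j\le N$, bracket $j$ is an inversion of type $x_{j\bmod 2}$ at horizontal positions $j-\frac43$ and $j+\frac13$. Place these brackets above all main points, each above the preceding one. Bracket $j$ encloses exactly the points at positions $j-1$ and $j$. Brackets $j$ and $j+2$ form a direct sum, so no unintended brackets arise. Standard $y$-brackets are defined by exchanging coordinates.

Let $L$ be a positive integer, to be fixed in Section 5 independently of $w$. Construct $\Lambda$ by taking an increasing sequence carrying $\widetilde w$, adding its standard $x$-brackets, and placing an increasing sequence of $L$ pads southwest of everything. For $\varepsilon\in\{0,1\}$, let $\Lambda_\varepsilon$ be $\Lambda$ with all bits equal to $\varepsilon$.

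Let $N_\varepsilon(\Delta)$ be the number of markings of a diagram $\Delta$ that avoid $\Lambda_\varepsilon$.

**Lemma 5.** *Every diagram satisfies $N_0(\Delta)\le N_1(\Delta)$. If $M$ does not halt, equality always holds. If $M$ halts, the inequality is strict for some diagram that has more than $L$ points, is a nontrivial direct sum, and has no decreasing subsequence of length $11$.*

*Proof.* Form a graph on the points of bracket type, with an edge for each equality required by (M1) or (M2). Call a component *grounded* if it contains a $y$-bracket enclosing $\vdash$. A marking is a choice of one bit for each component, with bit $0$ on grounded components.

The bracket points of any occurrence of $\Lambda$ lie in a single component. Call such components *active*. A marking avoids $\Lambda_\varepsilon$ exactly when every active component has bit $1-\varepsilon$. If $k$ components are neither active nor grounded, then
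$$N_1(\Delta)=2^k,\qquad N_0(\Delta)=\begin{cases}0&\text{if some active component is grounded,}\\ 2^k&\text{otherwise.}\end{cases}$$

Suppose an active component is grounded. By (D3), there is a sequence of successively linked brackets that starts at the first $x$-bracket of an occurrence of $\Lambda$ and ends at a $y$-bracket enclosing $\vdash$.

Consider the maximal initial run of $x$-brackets in this sequence. Its first member encloses $\vdash$. Its last member is linked to a $y$-bracket, so it encloses $\dashv$. By (D2), these are the leftmost and rightmost main points. Successive brackets share a main point, so every pair of horizontally consecutive main points is enclosed by a bracket of the run. By (D4), all these pairs lie in $R_x$.

The same argument for the maximal final run of $y$-brackets shows that all vertically consecutive pairs lie in $R_y$. By (D4), the main points of the occurrence of $\Lambda$ are horizontally consecutive, so the horizontal word begins with $\widetilde w$. Together with (D1), this shows that the main points form a solution for $w$. By Lemma 4, $M$ halts.

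Conversely, if $M$ halts, take a solution. Add its standard $x$-brackets and $y$-brackets, and $L$ increasing pads southwest of everything. The result is a diagram containing $\Lambda$, and all its brackets lie in one grounded component. The main points and pads together form a union of two increasing sequences, as do the points of each of the four bracket types. So every decreasing subsequence has length at most $10$. ∎

## 5. Proof of Theorem B

### 5.1 Removing the colours

An *interval* of a permutation is a set of points that is consecutive in both orders. A permutation is *simple* if its only nonempty intervals are single points and the whole permutation. An occurrence of a simple pattern either lies inside a given interval or meets it in at most one point.

The *graph* of a permutation joins two points when they form an increasing pair. Its connected components are the *skew components*, and the permutation is their skew sum. Call a permutation *connected* if its graph is connected. Nontrivial direct sums are connected, as are simple permutations of length at least four.

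The number of simple permutations of length $m$ is asymptotic to $m!/e^2$ [1]. At most $10^{2m}$ permutations of length $m$ have no decreasing subsequence of length $11$, since each is a union of ten increasing sequences. We may therefore fix $m\ge21$ and assign to each colour a different simple permutation of length $m$ having a decreasing subsequence of length $11$. Let $\Gamma$ be the set of these permutations.

Let $\Omega$ be the set of permutations of length $m+1$ whose graph is a path. Each has a decreasing subsequence of length $11$, given by alternate vertices of the path. Each is also simple. Indeed, a point outside an interval is adjacent to all or none of the interval, and a path on at least four vertices has no proper subset of size at least two with that property.

Call a permutation with coloured and blank points *clean* if its underlying permutation avoids $\Gamma\cup\Omega$. The *inflation* $\widehat\kappa$ of $\kappa$ replaces each coloured point by an interval, called a *block*, that is a copy of the corresponding member of $\Gamma$. Blanks remain single points.

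Let $\mathcal D_0$ consist of the permutations that avoid $\Omega$ and in which every occurrence of a member of $\Gamma$ is an interval. Failure to be an interval is witnessed by one additional point, so $\mathcal D_0$ is finitely based.

**Lemma 6.** *Inflation is a bijection from clean permutations to $\mathcal D_0$. If $\kappa$ is clean and $\rho$ is a coloured pattern without blanks, then $\kappa$ contains $\rho$ if and only if $\widehat\kappa$ contains $\widehat\rho$.*

*Proof.* By simplicity, an occurrence of a member of $\Gamma\cup\Omega$ in $\widehat\kappa$ either lies in one block or projects to an occurrence in $\kappa$. Cleanliness excludes the second case. So $\widehat\kappa$ avoids $\Omega$, and its occurrences of members of $\Gamma$ are exactly its blocks. This shows that $\widehat\kappa\in\mathcal D_0$ and that inflation is injective. It also shows that an occurrence of $\widehat\rho$ sends blocks to blocks of the same colour, which gives the containment statement.

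Now let $\pi\in\mathcal D_0$, and let $X,Y$ be distinct occurrences of members of $\Gamma$. They are intervals of the same size. If they met, simplicity would force $|X\cap Y|=1$. Then $X\setminus Y$ would be an interval of $X$ of size $m-1$, which is impossible. So these occurrences are pairwise disjoint, and we can contract each to a coloured point.

Any occurrence of a member of $\Gamma\cup\Omega$ in the contracted permutation lifts to an occurrence in $\pi$ that meets every contracted set at most once. But $\pi$ avoids $\Omega$, and each of its occurrences of a member of $\Gamma$ is itself a contracted set. So the contracted permutation is clean, and its inflation is $\pi$. ∎

Let $\mathcal D$ be the set of inflations of clean marked diagrams. By Lemma 6, it is obtained from $\mathcal D_0$ by forbidding finitely many further patterns. Thus $\mathcal D$ is a finitely based class that depends on neither $w$ nor $L$.

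Put $\sigma_\varepsilon=\widehat{\Lambda_\varepsilon}$. These two permutations have the same length, which exceeds $L$. They are connected because they are nontrivial direct sums.

### 5.2 Separating the growth rates

Lemmas 5 and 6 already show that Wilf-equivalence inside $\mathcal D$ is undecidable. We now enlarge $\mathcal D$ so that any discrepancy changes the growth rate.

The Marcus–Tardos theorem [11] says that a class omitting some permutation grows at most exponentially. So there is a constant $c$ such that $\mathcal D$ has at most $c^n$ members of length $n$. Fix $L\ge m$ with
$$(L-1)!>(2c)^L.\tag{9}$$
Let $\mathcal C$ consist of the permutations each of whose skew components has length at most $L$ or belongs to $\mathcal D$. This set is closed under taking patterns and under skew sums.

**Lemma 7.** *$\mathcal C=\mathrm{Av}(B)$ for a finite set $B$.*

*Proof.* A minimal permutation $\pi\notin\mathcal C$ is connected, is longer than $L$, and lies outside $\mathcal D$. We bound its length.

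Suppose its graph has an induced path on $L+1$ vertices. That path is connected and contains a member of $\Omega$, so it lies outside $\mathcal C$. By minimality, $|\pi|=L+1$.

Otherwise the graph has diameter less than $L$. Choose an occurrence of a basis element of $\mathcal D$, and enlarge it to $L+1$ points if it has fewer. Join one chosen point to each of the others by a shortest path. The resulting subpermutation has bounded size, is connected, and lies outside $\mathcal C$. By minimality it is $\pi$. ∎

This is the set $B$ of Theorem B. Since $\sigma_\varepsilon$ is connected, a permutation avoids it exactly when all its skew components do. Hence
$$\sum_{n\ge0}|\mathrm{Av}_n(B\cup\{\sigma_\varepsilon\})|\,x^n=\frac1{1-G_\varepsilon(x)},\tag{10}$$
where $G_\varepsilon(x)=\sum_{n\ge1}g_\varepsilon(n)x^n$ counts the connected members of $\mathcal C$ that avoid $\sigma_\varepsilon$.

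For $n\le L$, the number $g_\varepsilon(n)$ counts all connected permutations of length $n$, and so does not depend on $\varepsilon$. For $n>L$, Lemma 6 gives
$$g_\varepsilon(n)=\sum_\Delta N_\varepsilon(\Delta),\tag{11}$$
summed over clean connected diagrams whose inflations have length $n$. Here we use two facts. The length of the inflation does not depend on the marking. Also, since the blocks are connected, the inflation is connected exactly when the diagram is.

If $M$ does not halt, then Lemma 5 and (11) give $G_0=G_1$. By (10), this proves Theorem B(1).

Suppose $M$ halts. The diagram supplied by Lemma 5 is connected and has more than $L$ points. It is clean because it has no decreasing subsequence of length $11$. Hence $G_1-G_0$ is a nonzero series with nonnegative coefficients.

Both series converge at $x=1/(2c)$, because $g_\varepsilon(n)\le c^n$ for $n>L$. Every permutation beginning with $1$ is connected, so $g_\varepsilon(L)\ge(L-1)!$. By (9), $G_\varepsilon(1/(2c))>1$. There is therefore a unique $\rho_\varepsilon\in(0,1/(2c))$ with $G_\varepsilon(\rho_\varepsilon)=1$, and it is the radius of convergence of (10). Since $G_1>G_0$ on this interval, $\rho_1<\rho_0$.

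Each of the two classes is closed under skew sums, so its counting sequence is supermultiplicative. By Fekete's lemma its growth rate exists, and it equals $1/\rho_\varepsilon$. This proves Theorem B(2). ∎

## 6. Two remaining questions

Theorem B needs a nonempty fixed set $B$. It does not settle the conjecture of Garrabrant and Pak that Wilf-equivalence of two single classical patterns, with no ambient restriction, is decidable [7, Conjecture 8.5]. Theorem A shows that the analogous statement for mesh patterns is false.

Our arguments compare numbers of permutations rather than sets. They do not determine whether *coincidence* of two mesh patterns, meaning equality of their sets of avoiders, is decidable.

## References

1. M. H. Albert, M. D. Atkinson and M. Klazar, The enumeration of simple permutations, *J. Integer Seq.* 6 (2003), Article 03.4.4.
2. M. Albert, V. Jelínek and M. Opler, Wilf collapse in permutation classes, arXiv:1909.13348.
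3. P. Brändén and A. Claesson, Mesh patterns and the expansion of permutation statistics as sums of permutation patterns, *Electron. J. Combin.* 18(2) (2011), P5.
4. J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.
5. J. Engelfriet and G. Rozenberg, Fixed point languages, equality languages, and representation of recursively enumerable languages, *J. ACM* 27 (1980), 499–518.
6. Q. Fang, S. Fu, S. Kitaev, H. Li, X. Su and Z. Sun, On mesh patterns of short length: equidistribution and enumeration, arXiv:2606.14367.
7. S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive, arXiv:1505.06508.
8. B. Han and J. Zeng, Equidistributions of mesh patterns of length two and Kitaev and Zhang's conjectures, *Adv. in Appl. Math.* 127 (2021).
9. Í. Hilmarsson, I. Jónsdóttir, S. Sigurðardóttir, L. Viðarsdóttir and H. Ulfarsson, Wilf-classification of mesh patterns of short length, *Electron. J. Combin.* 22(4) (2015), P4.13.
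10. S. Kitaev and P. B. Zhang, Distributions of mesh patterns of short lengths, *Adv. in Appl. Math.* 110 (2019), 1–32; arXiv:1811.07679.
11. A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley–Wilf conjecture, *J. Combin. Theory Ser. A* 107 (2004), 153–160.
12. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
13. M. Sipser, *Introduction to the Theory of Computation*, 3rd ed., Cengage, 2013.
14. X. Su, S. Kitaev and J. Zhang, Equidistribution of mesh patterns of short length, arXiv:2605.19429.
15. V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, arXiv:2602.16355.
16. B. L. van der Waerden, Die lange Reichweite der regelmäßigen Atomanordnung in Mischkristallen, *Z. Physik* 118 (1941), 473–488.
17. Z.-R. Zhang and H. Zhao, The last distribution-equivalence class of mesh patterns of length 2, arXiv:2607.04111.
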